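\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\Li}{\mathop{\mathrm{Li}}\nolimits}
\allowdisplaybreaks

\begin{document}

\title{Bottom-flavored hadrons from top-quark decay at
next-to-next-to-next-to-leading logarithmic accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We resum the threshold logarithms in the scaled-energy ($x_B$) distribution of
bottom-flavored hadrons ($B$) from top-quark decay at
next-to-next-to-next-to-leading logarithmic accuracy, two orders beyond the
existing result.
To this end, we derive the two-loop soft function of the decay in closed form,
with its exact dependence on $m_W/m_t$.
Together with the known hard function, it fixes the soft-plus-virtual part of
the coefficient function at ${\cal O}(\alpha_s^2)$ and all its plus
distributions at ${\cal O}(\alpha_s^3)$, for each $W$-boson helicity.
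We match the result to the general-mass variable-flavor-number scheme.
The calculation reproduces the known two-loop anomalous dimension and, after
crossing, the two-loop heavy-quark jet function.
The previously unknown ${\cal O}(\alpha_s^3)$ logarithms raise the tenth moment
of the coefficient function by 1.6\%.
We also correct the soft singularities of the published one-loop helicity
coefficient functions.
\end{abstract}

\section{Introduction}

The top-quark samples collected at the CERN Large Hadron Collider are so large
that many measurements are limited by systematic errors.
Observables built from an identified $B$ hadron are attractive in this
situation, since they do not rely on the jet energy scale.
The basic one is the distribution of $t\to BW^++X$ in the scaled hadron energy
$x_B$, which is sensitive to the top-quark mass $m_t$ and to the $B$-hadron
fragmentation functions (FFs).
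Bottom fragmentation is hard, so the peak of this distribution probes
bottom-quark energies close to the kinematic limit.
There, soft gluons generate large logarithms at every order in the strong
coupling $\alpha_s$.

The next-to-leading-order (NLO) spectrum was obtained by Corcella and Mitov
\cite{CM}.
Kniehl, Kramer, and Moosavi Nejad \cite{KKM} treated it in the general-mass
variable-flavor-number (GM-VFN) scheme, including gluon fragmentation, and
resolved the $W$-boson helicities in the zero-mass (ZM-VFN) scheme.
Top-quark polarization was added in Ref.~\cite{KM}.
Czakon, Generet, Mitov, and Poncelet \cite{CGMP} reached
next-to-next-to-leading order (NNLO) by numerical methods.
The threshold logarithms of the decay coefficient function were resummed at
next-to-leading logarithmic (NLL) accuracy by Cacciari, Corcella, and Mitov
\cite{CCM}.
To our knowledge, this has not been improved since.
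The NNLO predictions include resummation in the FF, but not in the decay
coefficient function \cite{Corcella}.
For $e^+e^-$ annihilation, where the FFs are measured, N$^3$LL accuracy is
available \cite{FFKM}.

Here, we bring top-quark decay to N$^3$LL accuracy.
The missing ingredient is a two-loop soft function with an incoming massive and
an outgoing massless Wilson line, in which the radiated energy is measured in
the $W$-boson rest frame.
We reduce it to two known soft functions and a one-dimensional integral over a
rapidity profile, and we evaluate both the profile and the integral
analytically.

Such a profile generalizes the effective soft-gluon coupling of massless
emitters \cite{CFG}.
Bason {\it et al.}\ \cite{Bason} recently computed a two-loop emission density
of this kind for massive dipoles, and two-loop soft functions for outgoing heavy
quarks are known in general kinematics \cite{WXYZ,LM}.
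The four-dimensional limit of our profile should be obtainable from those
results.
We have not made that comparison and claim no priority for the profile itself.
The soft function, however, changes when the heavy quark is crossed to the
initial state, as we show below.
Our new results are the decay soft function and the predictions for the spectrum
that follow from it.

Section~\ref{sec:fact} derives the threshold factorization, and
Sec.~\ref{sec:soft} the soft function.
The resummed spectrum is given in Sec.~\ref{sec:res} and decomposed into
helicities in Sec.~\ref{sec:hel}.
Section~\ref{sec:num} discusses the size of the new terms, and
Sec.~\ref{sec:con} concludes.
The loop and phase-space integrals are worked out in the Appendix.

\section{Threshold factorization}
\label{sec:fact}

We treat the top quark and the $W$ boson in the narrow-width approximation, take
$m_t$ to be the pole mass, and use the $\overline{\text{MS}}$ scheme in
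$D=4-2\epsilon$ dimensions with $n_f=5$ massless flavors.
The bottom-quark mass $m_b$ is restored in Sec.~\ref{sec:res}.
A bar over a scalar denotes its complement, $\bar u=1-u$, and
\begin{equation}
w=\frac{m_W^2}{m_t^2},\qquad Q=\bar wm_t,\qquad
x=\frac{2E_b}{Q},\qquad x_B=\frac{2E_B}{Q},\qquad a_s=\frac{\alpha_s}{4\pi},
\end{equation}
with energies taken in the top-quark rest frame.
For $W$-boson helicity $\lambda=0,\pm$, collinear factorization gives \cite{KKM}
\begin{equation}
\frac{d\Gamma^\lambda}{dx_B}=\sum_i\int_{x_B}^1\frac{dx}{x}\,
\frac{d\hat\Gamma_i^\lambda}{dx}\,D_i\left(\frac{x_B}{x},\mu_F\right),
\label{eq:master}
\end{equation}
where $D_i$ is the FF of parton $i$.
Only $i=b$ has $1/(1-x)$ singularities, since every other channel requires a
soft quark.
We thus study the large-$N$ limit of
\begin{equation}
\hat\Gamma_N^\lambda=\frac{1}{\Gamma_0}\int_0^1dx\,x^{N-1}
\frac{d\hat\Gamma_b^\lambda}{dx}
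\end{equation}
at fixed $0<w<1$, where $\Gamma_0$ is the total Born width.

We write $p_t=m_tv$ and $p_b=xQn/2$, with $v=(n+\bar n)/2$, $n^2=\bar n^2=0$,
and $n\cdot\bar n=2$.
Let $k$ be the total momentum of the unobserved partons, $k^+=n\cdot k$, and
$k^-=\bar n\cdot k$.
From $(p_t-p_b)^2=(p_W+k)^2$, we have
\begin{equation}
(1-x)m_tQ=2p_W\cdot k+k^2.
\end{equation}
Both terms on the right are nonnegative and $p_W$ is timelike, so that all
components of $k$ are of order $1-x$.
In particular, there is no recoiling jet \cite{CCM}.
To leading power, $p_W=m_t(\bar n+wn)/2$, and therefore
\begin{equation}
x^{N-1}\to e^{-\tau(k^-+wk^+)},\qquad\tau=\frac{N}{Q}.
\end{equation}

At leading power, soft partons couple to a heavy-to-light current only through
an incoming Wilson line $Y_v$ and an outgoing one $Y_n^\dagger$ \cite{KS}.
The bare moments are thus the product of the squared on-shell $t\to bW^+$
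amplitude and the soft function
\begin{equation}
s=\frac{1}{N_c}\sum_X{\rm tr}\left|\langle X|{\rm T}[Y_n^\dagger Y_v]|0\rangle
\right|^2e^{-\tau(k_X^-+wk_X^+)}.
\label{eq:sdef}
\end{equation}
Minimal subtraction of the poles of both factors amounts to
$\overline{\text{MS}}$ mass factorization of their product.
Up to terms of order $1/N$ times logarithms, we obtain
\begin{equation}
\hat\Gamma_N^\lambda=F_\lambda H_\lambda(\mu_F)\,s(\mu_F),\qquad
F_0=\frac{1}{1+2w},\qquad F_-=\frac{2w}{1+2w},\qquad F_+=0.
\label{eq:fact}
\end{equation}
The hard functions $H_\lambda=1+{\cal O}(a_s)$ are specified in
Sec.~\ref{sec:hel}.

The hard functions and the large-$N$ moments of the FF obey \cite{BLS,MMV}
\begin{equation}
\frac{d\ln H_\lambda}{d\ln\mu}=-2A\ln\frac{\mu}{Q}+2\gamma^q+2\gamma^Q,\qquad
\frac{d\ln D_{b,N}}{d\ln\mu}=-2A\ln(Ne^{\gamma_E})+2B_q.
\end{equation}
Here, $A=\sum_nA_na_s^n$ is the cusp anomalous dimension, with $A_1=4C_F$ and
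$A_2=4C_F[(67/9-2\zeta_2)C_A-(20/9)T_Fn_f]$.
The constants $\gamma^q$ and $\gamma^Q$ belong to a massless and a massive leg,
and $B_q$ is the $\delta(1-x)$ coefficient of the splitting function.
As Eq.~(\ref{eq:master}) is independent of $\mu_F$,
\begin{equation}
\frac{d\ln s}{d\ln\mu}=2AL+\gamma,\qquad
L=\ln\frac{\mu}{\mu_s},\qquad\mu_s=\frac{Q}{Ne^{\gamma_E}},
\label{eq:rge}
\end{equation}
with $\gamma=-2(\gamma^q+\gamma^Q+B_q)$.
Equivalently, $\gamma=\gamma^S+2f$, where $\gamma^S$ is the shape-function
anomalous dimension in Eqs.~(4.14)--(4.16) of Ref.~\cite{BLS} and
$f=-2(\gamma^q+B_q)$ is the eikonal one \cite{MVV}.
The coefficients in $\gamma=\sum_n\gamma_na_s^n$ are
\begin{align}
\gamma_1={}&4C_F,\nonumber\\
\gamma_2={}&C_FC_A\left(\frac{1396}{27}-\frac{46}{3}\zeta_2-20\zeta_3\right)
+C_FT_Fn_f\left(-\frac{464}{27}+\frac{8}{3}\zeta_2\right),\nonumber\\
\gamma_3={}&C_FC_A^2\left(\frac{192347}{729}-\frac{23594}{81}\zeta_2
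-\frac{2468}{9}\zeta_3+264\zeta_4+\frac{224}{3}\zeta_2\zeta_3+120\zeta_5\right)
\nonumber\\
&+C_FC_AT_Fn_f\left(-\frac{42908}{729}+\frac{8536}{81}\zeta_2
-\frac{1520}{27}\zeta_3-96\zeta_4\right)\nonumber\\
&+C_F^2T_Fn_f\left(-\frac{5402}{27}+8\zeta_2+\frac{1184}{9}\zeta_3+32\zeta_4
\right)\nonumber\\
&+C_FT_F^2n_f^2\left(-\frac{10048}{729}-\frac{160}{27}\zeta_2
+\frac{448}{27}\zeta_3\right).
\label{eq:gamma}
\end{align}
It remains to find the boundary condition
\begin{equation}
\ln s(\mu_s)=c_1(w)\,a_s(\mu_s)+c_2(w)\,a_s^2(\mu_s)+{\cal O}(a_s^3).
\label{eq:bc}
\end{equation}

\section{Analytic results for the soft function}
\label{sec:soft}

The weight in Eq.~(\ref{eq:sdef}) is a product over the emitted partons, so that
$\ln s$ is a sum of webs \cite{webs}.
We describe the total momentum of a web by
\begin{equation}
\omega=k^++k^-,\qquad y=\frac{k^+}{\omega},\qquad M^2=k^+k^-=y\bar y\omega^2,
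\end{equation}
and integrate over all other variables.
With $E_\phi=e^{-\tau\omega\phi}$, this gives
\begin{equation}
\ln s_{\rm bare}=\int_0^\infty\frac{d\omega}{\omega}\int_0^1\frac{dy}{y\bar y}\,
\rho(y,M)\,E_{1-\bar wy}.
\label{eq:web}
\end{equation}
The profile $\rho$ is independent of $w$.
At order $n$ in the bare coupling $a_0=a_s(1-\beta_0a_s/\epsilon+\ldots)$, it
is proportional to $(\mu^2/M^2)^{n\epsilon}$.
The one-gluon eikonal factor is
\begin{equation}
\frac{2n\cdot v}{n\cdot k\,v\cdot k}-\frac{1}{(v\cdot k)^2}
=\frac{4\bar y^2}{M^2}.
\end{equation}
In the Appendix, we show that, through two loops,
\begin{equation}
\rho(y,M)=\bar y^2\rho(0,M)
+4a_0^2C_FC_A\left(\frac{\mu^2}{M^2}\right)^{2\epsilon}\bar y^2
\left[h(y)+{\cal O}(\epsilon)\right],
\label{eq:rho}
\end{equation}
where
\begin{equation}
h(y)=2\ln\bar y\left(\ln\frac{y}{\bar y}+1+2y\right)
+\frac{y}{\bar y}\left[2\zeta_2-2\Li_2(y)-\ln^2y-2(1-2y)\ln y\right].
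\label{eq:h}
\end{equation}
The quantity $\rho(0,M)$ is the $D$-dimensional web density of two lightlike
lines.
For $\epsilon\to0$, it equals $A(a_s(M))+{\cal O}(a_s^3)$ \cite{CFG}.
The function $h$ vanishes like $y\ln^2y$ at $y=0$ and grows like $\ln^2\bar y$
at $y=1$.

Since Eq.~(\ref{eq:web}) has poles, its direct evaluation would require higher
orders in $\epsilon$.
We avoid them by means of the identity
\begin{align}
\rho(y)E_{1-\bar wy}={}&\rho(y)E_y+\rho(0)E_1-\rho(0)E_y\nonumber\\
&+[\rho(y)-\rho(0)](E_1-E_y)+\rho(y)(E_{1-\bar wy}-E_1),
\label{eq:split}
\end{align}
where the argument $M$ is suppressed.
The first term measures $k^+$ and integrates to the logarithm of the partonic
shape function $s_{\rm hl}$ of heavy-to-light decays, which has the same Wilson
lines as Eq.~(\ref{eq:sdef}).
The second term gives the logarithm of the Drell-Yan threshold soft function
$s_{\rm DY}$.
The third is scaleless.
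The last two are integrable at $\epsilon=0$, both at $\omega=0$ and at $y=0,1$.
The renormalized exponent is therefore $\ln s_{\rm hl}+\ln s_{\rm DY}$ plus two
four-dimensional integrals.

The known functions have the following constants, defined as in
Eq.~(\ref{eq:bc}).
From the Laplace transform of Eqs.~(38)--(40) of Ref.~\cite{BN} and from
Ref.~\cite{DY}, we have $c_1^{\rm hl}=-5\zeta_2C_F$, $c_1^{\rm DY}=2\zeta_2C_F$,
and
\begin{align}
c_2^{\rm hl}={}&C_FC_A\left(-\frac{326}{81}-\frac{233}{6}\zeta_2
-\frac{283}{9}\zeta_3+\frac{107}{2}\zeta_4\right)
+C_FT_Fn_f\left(-\frac{8}{81}+\frac{14}{3}\zeta_2+\frac{44}{9}\zeta_3\right),
\nonumber\\
c_2^{\rm DY}={}&C_FC_A\left(\frac{2428}{81}+\frac{67}{9}\zeta_2
-\frac{22}{9}\zeta_3-30\zeta_4\right)
+C_FT_Fn_f\left(-\frac{656}{81}-\frac{20}{9}\zeta_2+\frac{8}{9}\zeta_3\right).
\end{align}
In the two remaining integrals, we expand
$a_s(M)=a_s(\mu_s)[1+\beta_0a_s\ln(\mu_s^2/M^2)]$, with
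$\beta_0=(11C_A-4T_Fn_f)/3$, and use
\begin{equation}
\int_0^\infty\frac{d\omega}{\omega}(E_\phi-E_\psi)
\left\{1,\;\ln\frac{\mu_s^2}{M^2}\right\}
=-\ln\frac{\phi}{\psi}\left\{1,\;\ln\frac{\phi\psi}{y\bar y}\right\}.
\end{equation}
We also need two moments of $\chi(y)=\bar yh(y)/y$, derived in the Appendix,
\begin{equation}
\chi_0=\int_0^1dy\,\chi=2-2\zeta_3,\qquad
\chi_1=\int_0^1dy\,\chi\ln y=-3+2\zeta_2+2\zeta_3-3\zeta_4.
\label{eq:chi}
\end{equation}
Since $(\bar y^2-1)/(y\bar y)=-1-1/\bar y$, the fourth term of
Eq.~(\ref{eq:split}) contributes $A_1(1+\zeta_2)$ to $c_1$ and
\begin{equation}
A_2(1+\zeta_2)+4C_F\beta_0(2-\zeta_2+\zeta_3)+4C_FC_A\chi_1
\end{equation}
to $c_2$.
The fifth term carries all the $w$ dependence.
With $\Lambda=\ln(1-\bar wy)$, it involves
\begin{equation}
I_1=-\int_0^1dy\,\frac{\bar y}{y}\Lambda,\qquad
I_\beta=\int_0^1dy\,\frac{\bar y}{y}\Lambda\,[\ln(y\bar y)-\Lambda],\qquad
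I_A=-\int_0^1dy\,\chi\Lambda.
\label{eq:Idef}
\end{equation}
Adding all pieces, we arrive at our central result,
\begin{align}
c_1(w)={}&C_F(4+\zeta_2+4I_1),\nonumber\\
c_2(w)={}&C_FC_A\left(\frac{5918}{81}-\frac{293}{18}\zeta_2
-\frac{101}{9}\zeta_3-\frac{17}{2}\zeta_4\right)
+C_FT_Fn_f\left(-\frac{2248}{81}-\frac{10}{9}\zeta_2+\frac{4}{9}\zeta_3\right)
\nonumber\\
&+A_2I_1+4C_F\beta_0I_\beta+4C_FC_AI_A,
\label{eq:c}
\end{align}
where
\begin{align}
I_1={}&\Li_2+rl-1,\nonumber\\
I_\beta={}&2\Li_3-S_{1,2}+(1+2r)\Li_2-\frac{rl^2}{2}-2,\nonumber\\
I_A={}&2S_{2,2}-4S_{1,3}-\Li_2^2-2S_{1,2}+(4-2\zeta_2)\Li_2+2\zeta_2+3
\nonumber\\
&-2rl\left(\frac{l^2}{3}+\Li_2+\zeta_2+1\right)-r(3+r)l^2.
\label{eq:I}
\end{align}
Here, $r=w/\bar w$, $l=-\ln w$, and all classical and Nielsen polylogarithms
have the argument $\bar w$.
The three functions vanish for $w\to1$.

Two independent results in the literature test this calculation.
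The first is $\gamma_2$, which was not used in deriving Eq.~(\ref{eq:rho}).
For $w=1$ and $u=n\epsilon$, the first term of Eq.~(\ref{eq:rho}) produces the
$y$ integral
\begin{equation}
{\rm B}(-u,2-u)=\frac12{\rm B}(-u,-u)\left(1+\frac{u}{1-2u}\right)
\end{equation}
where the Drell-Yan case, with noncusp anomalous dimension $2f$, has
${\rm B}(-u,-u)$.
This term thus contributes $f+A$ to $\gamma$.
In the second term, the $\omega$ integral gives $\Gamma(-4\epsilon)$, so that
\begin{equation}
\gamma_2=f_2+A_2-4C_FC_A\chi_0.
\end{equation}
Inserting \cite{MVV}
\begin{equation}
f_2=C_FC_A\left(\frac{808}{27}-\frac{22}{3}\zeta_2-28\zeta_3\right)
+C_FT_Fn_f\left(-\frac{224}{27}+\frac83\zeta_2\right),
\end{equation}
we recover Eq.~(\ref{eq:gamma}).

The second test concerns the finite part.
For $w=1$, Eq.~(\ref{eq:sdef}) measures $2v\cdot k$.
With an outgoing massive line, it would be the heavy-quark jet function of Jain,
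Scimemi, and Stewart \cite{JSS}.
Crossing only affects the real-virtual term, for which the Appendix gives
\begin{equation}
h_{\rm in}-h_{\rm out}=-4\pi^2\epsilon\,\frac{y}{\bar y}\ln y
+{\cal O}(\epsilon^2).
\label{eq:cross}
\end{equation}
The pole of $\Gamma(-4\epsilon)$ turns this into
\begin{equation}
c_2^{\rm in}-c_2^{\rm out}=-4\pi^2C_FC_A.
\label{eq:4pi}
\end{equation}
The jet function must therefore have the constants~(\ref{eq:c}) at $w=1$, with
$-293/18$ replaced by $139/18$.
The Laplace transform of Eq.~(39) of Ref.~\cite{JSS} gives exactly this.
Equation~(\ref{eq:4pi}) also shows that the two-loop equality of crossed soft
functions, stated in Refs.~\cite{Neubert,BLS}, fails when the massive line is
reversed.
A mismatch of the same size has been noted before in the soft limit of the
perturbative heavy-quark FF \cite{FPY,WXYZ}.

\boldmath
\section{Resummed results for $d\Gamma/dx_B$}
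\label{sec:res}
\unboldmath

Solving Eq.~(\ref{eq:rge}) and inserting the solution in Eq.~(\ref{eq:fact}), we
find
\begin{align}
\hat\Gamma_N^{\lambda,{\rm res}}=F_\lambda H_\lambda(\mu_F)\exp\bigg\{&
c_1(w)a_s(\mu_s)+c_2(w)a_s^2(\mu_s)\nonumber\\
&+\int_{\mu_s}^{\mu_F}\frac{d\mu}{\mu}
\left[2A(a_s(\mu))\ln\frac{\mu}{\mu_s}+\gamma(a_s(\mu))\right]\bigg\}.
\label{eq:res}
\end{align}
The unpolarized result is the sum over $\lambda$.
For $\mu_F={\cal O}(Q)$, the hard functions contain no large logarithms.
We take them at two loops, $\gamma$ at three loops, and $A$ and the beta
function at four loops \cite{four}.
Then Eq.~(\ref{eq:res}) has N$^3$LL accuracy: its exponent contains all terms
$\alpha_s^n\ln^kN$ with $k\ge\max(1,n-2)$, and the $N$-independent terms are
exact through ${\cal O}(\alpha_s^2)$.

The fixed-order expansion $\ln s=\sum_na_s^n(\mu)P_n(L)$ follows from
Eq.~(\ref{eq:rge}) and $da_s/d\ln\mu=-2\beta_0a_s^2-2\beta_1a_s^3-\ldots$ as
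\begin{align}
P_1={}&A_1L^2+\gamma_1L+c_1,\nonumber\\
P_2={}&\frac23\beta_0A_1L^3+(A_2+\beta_0\gamma_1)L^2+(\gamma_2+2\beta_0c_1)L
+c_2,\nonumber\\
P_3={}&\frac23\beta_0^2A_1L^4
+\frac23\left[\beta_1A_1+2\beta_0(A_2+\beta_0\gamma_1)\right]L^3
+\left[A_3+\beta_1\gamma_1+2\beta_0(\gamma_2+2\beta_0c_1)\right]L^2\nonumber\\
&+(\gamma_3+2\beta_1c_1+4\beta_0c_2)L+c_3.
\label{eq:P}
\end{align}
Powers of $L$ are converted to distributions by expanding the leading-power
correspondence
\begin{equation}
e^{-\eta L}\;\longleftrightarrow\;
\left(\frac{Q}{\mu}\right)^\eta\frac{e^{-\gamma_E\eta}}{\Gamma(1+\eta)}
\left\{\delta(1-x)+\eta\left[(1-x)^{\eta-1}\right]_+\right\}
\label{eq:dict}
\end{equation}
in $\eta$.
This yields all terms $[\ln^k(1-x)/(1-x)]_+$ with $k=0,\ldots,5$ at
${\cal O}(\alpha_s^3)$.
The unknown constant $c_3$ only enters the coefficient of $\delta(1-x)$ at that
order.

In Ref.~\cite{CCM}, the $N$-dependent part of the exponent is written as
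\begin{equation}
\int_0^1dx\,\frac{x^{N-1}-1}{1-x}\left[\int_{\mu_F^2}^{(1-x)^2Q^2}
\frac{d\mu^2}{\mu^2}A(a_s(\mu))+S\big(a_s((1-x)Q)\big)\right],
\end{equation}
and the first coefficient of $S=\sum_nS_na_s^n$ is determined.
By Eq.~(\ref{eq:dict}), the square bracket equals
$[e^{-\gamma_E\partial}/\Gamma(1+\partial)]\,\partial\ln s$ at $\mu_s=(1-x)Q$,
where $\partial=\partial/\partial\ln\mu_s$.
Expanding in $\partial$, we confirm $S_1=-4C_F$ and find
\begin{align}
S_2={}&-\gamma_2-2\beta_0(c_1-\zeta_2A_1),\nonumber\\
S_3={}&-\gamma_3-2\beta_1(c_1-\zeta_2A_1)-4\beta_0(c_2-\zeta_2A_2)
+\beta_0^2\left(4\zeta_2\gamma_1+\frac{16}{3}\zeta_3A_1\right).
\end{align}
The authors of Ref.~\cite{CCM} observed that $S_1$ equals its analogue in the
perturbative FF and raised the question of higher orders.
The equality ends at two loops, since $S_2$ depends on $w$.

Finally, we restore the nonsingular terms and the $m_b$ dependence by
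\begin{equation}
\hat\Gamma_N=\hat\Gamma_N^{\rm res}
+\left[\hat\Gamma_N^\text{ZM-VFN}-\hat\Gamma_N^{\rm res}\right]_{\alpha_s^p}
+\left[\hat\Gamma_N^\text{GM-VFN}-\hat\Gamma_N^\text{ZM-VFN}\right]_{\alpha_s},
\label{eq:match}
\end{equation}
where the helicities are summed and each bracket is truncated after the order
indicated.
The channels $i\ne b$ are kept at fixed order.
For $p=1$, both brackets follow from the formulas of Ref.~\cite{KKM}, and the
${\cal O}(\alpha_s)$ expansion of Eq.~(\ref{eq:match}) is their GM-VFN result.
For $p=2$, the first bracket requires numerical NNLO input as in
Ref.~\cite{CGMP}.
In either case, powers of $m_b/m_t$ are retained at NLO only.

\boldmath
\section{Resummed results for $d^2\Gamma/(dx_B\,d\cos\theta)$}
\label{sec:hel}
\unboldmath

Let $\theta$ be the angle of the charged lepton from $W^+\to\ell^+\nu_\ell$ in
the $W$-boson rest frame, relative to the $W$-boson flight direction.
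Then \cite{KKM}
\begin{equation}
\frac{d^2\Gamma}{dx_B\,d\cos\theta}
=\frac38(1+\cos\theta)^2\frac{d\Gamma^+}{dx_B}
+\frac38(1-\cos\theta)^2\frac{d\Gamma^-}{dx_B}
+\frac34\sin^2\theta\,\frac{d\Gamma^0}{dx_B}.
\end{equation}
The infrared-subtracted $t\to b$ current has the form
\begin{equation}
\bar u_b\left[{\cal C}_1\gamma^\mu(1-\gamma_5)
+({\cal C}_2v^\mu+{\cal C}_3n^\mu)(1+\gamma_5)\right]u_t,
\end{equation}
with coefficients known analytically through two loops \cite{BLNP,hard}.
For transverse polarization, only ${\cal C}_1$ contributes, and $\lambda=+$ is
forbidden as at Born level.
The longitudinal polarization vector is $(\bar n-wn)/(2\sqrt w)$.
Using the Dirac equations for $u_b$ and $u_t$, we obtain
\begin{equation}
H_-={\cal C}_1^2,\qquad
H_0=\left({\cal C}_1+\frac{\bar w}{2}{\cal C}_2+{\cal C}_3\right)^2.
\end{equation}
The soft function and the FF are common to both helicities.
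At leading power in $1-x_B$ and to all orders in $\alpha_s$, we therefore have
$d\Gamma^+=0$ and $d\Gamma^-/d\Gamma^0=2wH_-/H_0$.

The one-loop coefficients \cite{BLNP} give
\begin{align}
H_-={}&1+a_sC_F\left[-4\ln^2\frac{Q}{\mu}+10\ln\frac{Q}{\mu}
-\left(4+\frac2w\right)\ln\bar w-4\Li_2(w)-\zeta_2-12\right],\nonumber\\
H_0={}&H_-+2a_sC_F\frac{\bar w}{w}\ln\bar w.
\end{align}
At $\mu_F=m_t$, and in units of $F_\lambda\alpha_sC_F/(2\pi)$, the singular NLO
terms for $\lambda=0,-$ are then
\begin{align}
&4\left[\frac{\ln(1-x)}{1-x}\right]_++\frac{4\ln\bar w-2}{(1-x)_+}\nonumber\\
&-\delta(1-x)\left[4\Li_2(w)+2\ln w\ln\bar w+\frac{2w}{\bar w}\ln w+6
+\delta_{\lambda,-}\frac{\bar w}{w}\ln\bar w\right].
\label{eq:nlo}
\end{align}
Their helicity sum agrees with Refs.~\cite{CM,KKM}.
The $\delta(1-x)$ terms also agree with those for polarized top quarks in
Ref.~\cite{KM}, as the spin independence of soft emission demands.

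However, the singular terms of the functions $C_b^\lambda(x)$ in the Appendix of
Ref.~\cite{KKM} exceed Eq.~(\ref{eq:nlo}), or zero for $\lambda=+$, by
\begin{equation}
\kappa_\lambda\left[\frac{2}{(1-x)_+}+\frac32\delta(1-x)\right],\qquad
\kappa_0=-\frac{2w}{1+2w},\quad\kappa_-=\frac12+\kappa_0,\quad\kappa_+=\frac12.
\label{eq:kappa}
\end{equation}
These terms contradict soft factorization and must be removed before matching
individual helicities.
They are precisely what remains if the collinear pole multiplies the
$D$-dimensional Born fractions $(1,\,2w-\epsilon w,\,-\epsilon w)/(1+2w-2\epsilon w)$
for $\lambda=0,-,+$, while the counterterm uses the four-dimensional ones.
If this is their origin, the complete remedy is to subtract
$\kappa_\lambda P_{iq}(x)/C_F$ from $C_i^\lambda(x)$, where $P_{iq}$ are the
lowest-order splitting functions.
We have established only the singular part~(\ref{eq:kappa}) of this correction.
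It escapes both checks made in Ref.~\cite{KKM}, because it cancels in the
helicity sum and $P_{qq}$ integrates to zero.

\section{Numerical analysis}
\label{sec:num}

The numbers in this section follow by direct substitution in the formulas above.
We do not fit FFs or perform the convolution~(\ref{eq:master}).
With $m_t=172.9$~GeV and $m_W=80.399$~GeV, as in Ref.~\cite{KKM}, we have
$w=0.2162$, $Q=135.5$~GeV, $I_1=0.4651$, $I_\beta=0.7293$, and $I_A=-0.8198$.
Using $A_3=239.2$, Eq.~(\ref{eq:P}) becomes
\begin{align}
P_1&=5.333L^2+5.333L+10.01,\nonumber\\
P_2&=27.26L^3+77.73L^2+120.5L+31.41,\nonumber\\
P_3&=209.0L^4+932.1L^3+2294L^2+1317L+c_3.
\end{align}
In $P_2$ and $P_3$, NLL resummation fixes only the first two terms.
Table~\ref{tab} compares them with the remaining ones.
For $5\le N\le20$, the terms beyond NLL raise the soft function by 3\% to 6\%.
The ${\cal O}(\alpha_s^3)$ part of this, 1.0\% to 2.4\%, is contained neither in
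the NLL result nor in an NNLO calculation.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|cc|cc}
\hline
&$a_sP_1$&\multicolumn{2}{c|}{$a_s^2P_2$}&\multicolumn{2}{c}{$a_s^3(P_3-c_3)$}\\
$N$&&NLL&beyond&NLL&beyond\\
\hline
5&0.419&0.052&0.023&0.010&0.010\\
10&0.619&0.102&0.030&0.026&0.016\\
20&0.864&0.177&0.037&0.054&0.024\\
\hline
\end{tabular}
\caption{\label{tab}Contributions to $\ln s$ at $\mu=Q$, for
$\alpha_s(Q)=0.1117$.}
\end{center}
\end{table}

Power corrections eventually limit the accuracy.
They can be probed in the renormalon model \cite{Beneke}, which was applied to
other top-quark observables in Ref.~\cite{power}, by giving the gluon a mass
$m_g$.
The one-loop profile is then $4a_sC_F\bar y^2\Theta(M-m_g)$.
The region $y\sim\tau^2m_g^2$ yields only even powers of $m_g$, so the linear
term of Eq.~(\ref{eq:web}) is given by the analytically continued integral
\begin{equation}
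4a_sC_F\tau m_g\int_0^1dy\,y^{-3/2}\bar y^{1/2}(1-\bar wy)=(3-w)\tau\,\delta m,
\end{equation}
where $\delta m=-2\pi a_sC_Fm_g$ is the linear term in the pole mass.
Moments in $E_B$ carry the extra factor $Q^{N-1}$, which adds
$(1+w)\tau\,\delta m$ when expressed through a short-distance mass.
The sum $4\tau\,\delta m$ is equivalent to a shift of the endpoint energy $Q/2$
by $2\delta m$.
Within this model and the narrow-width approximation, a correction of relative
order $N\Lambda_{\rm QCD}/Q$ thus survives the elimination of the pole mass.

\section{Conclusions}
\label{sec:con}

We raised the accuracy of the threshold resummation for $t\to BW^++X$ from NLL
to N$^3$LL, for each $W$-boson helicity, and matched the helicity sum to the NLO
GM-VFN prediction.
The result is Eq.~(\ref{eq:res}), with the two-loop soft function in
Eqs.~(\ref{eq:c}) and (\ref{eq:I}).
Its expansion provides the singular NNLO terms in analytic form and all plus
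distributions at the next order.

The nonsingular NNLO terms and the three-loop constant $c_3$ were not computed
here.
Hadron-level predictions at the new accuracy require FFs extracted at N$^3$LL,
for which the $e^+e^-$ formalism exists \cite{FFKM}.
The universality of $B$-hadron FFs can then be tested between $Z$-boson and
top-quark decays at the same logarithmic order.

\section*{Appendix}

Here, we derive Eqs.~(\ref{eq:rho}), (\ref{eq:h}), (\ref{eq:chi}),
(\ref{eq:I}), and (\ref{eq:cross}).
Including its coupling $g_s^2$, the phase space of a soft parton is
\begin{equation}
a_0\mu^{2\epsilon}\frac{e^{\gamma_E\epsilon}}{\Gamma(1-\epsilon)}
\,dq^+dq^-(q^+q^-)^{-\epsilon},
\end{equation}
times an average over transverse directions.
The factor $e^{\gamma_E\epsilon}/\Gamma(1-\epsilon)=1+{\cal O}(\epsilon^2)$ does
not affect $h$, whose real-virtual and double-real parts, $h_{RV}$ and $h_{RR}$,
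have only single poles.

\paragraph{Real-virtual contribution.}
The one-loop soft current with a massive leg is known \cite{BCM}.
We rederive it in a form that displays its behavior under crossing.
We start in Euclidean space and treat the real gluon as an on-shell plane-wave
background, in background Feynman gauge.
To first order in this field, the gluon propagator from $X_2$ to $X_1$ is
\cite{BB}
\begin{equation}
G_0\left[\delta_{\mu\nu}U+\frac{ig_sX^2}{2\epsilon}\int_0^1d\xi\,
F_{\mu\nu}(X_2+\xi X)\right],\qquad
G_0=\frac{\Gamma(1-\epsilon)}{4\pi^{2-\epsilon}}(X^2)^{\epsilon-1},
\end{equation}
where $X=X_1-X_2$ and $U$ is the straight adjoint Wilson line.
The $C_F$ part of the loop is scaleless.
The $C_A$ part consists of the $F_{\mu\nu}$ term and of the flux between the
chord $X$ and the Wilson contour.
Both vanish if the two ends lie on the same line.

Hence, we take $X_1=t_1n$ and $X_2=-t_2v$, where the wave behaves as
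$e^{-t_1\nu_n}$ and $e^{-t_2\nu_v}$, respectively.
The component $n^\mu v^\nu F_{\mu\nu}(0)$ is $-\nu_n\nu_v$ times the tree-level
contour integral.
After rescaling $t_1$ and $t_2$, the radial integral in the flux through the
triangle gives $-1/(2\epsilon)$.
The ratio of the one-loop current to the tree-level one is thus
\begin{equation}
{\cal R}=\frac{g_s^2C_A}{4\epsilon}\nu_n\nu_v\int_0^1d\xi\int_0^\infty
dt_1dt_2\,G_0\,(X^2-t_1t_2\,n\cdot v)\,e^{-\xi t_1\nu_n-\bar\xi t_2\nu_v}.
\end{equation}
We split $X^2=t_2^2v^2+2t_1t_2\,n\cdot v$ by a Mellin-Barnes integral, after
which the other integrals give gamma functions.
The continuation to decay kinematics is $v^2,\,n\cdot v\to e^{i\pi}$,
$\nu_n\to-in\cdot k$, and $\nu_v\to iv\cdot k$.
This gives
\begin{align}
{\cal R}={}&-\frac{a_0C_A}{\Gamma(1-2\epsilon)}
\left(\frac{\mu^2\bar y\,e^{\gamma_E+i\pi}}{M^2}\right)^\epsilon
\int\frac{dj}{2\pi i}\,Z^j\,\Gamma(-j)\Gamma^2(j-\epsilon)\nonumber\\
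&\times\Gamma(1-j-\epsilon)\Gamma(1+j+\epsilon)\Gamma(1-j+\epsilon),
\label{eq:MB}
\end{align}
with $\epsilon<{\rm Re}\,j<0$ and $Z=ye^{-i\pi}$.
For an outgoing massive line, the only change is $Z=ye^{i\pi}$.

The pole at $j=0$ is the massless current \cite{CG1} times $\bar y^\epsilon$.
After subtraction of its value at $y=0$, it contributes
$-2(\bar y^\epsilon-1)/\epsilon^2+{\cal O}(\epsilon)$ to
$2\,{\rm Re}\,{\cal R}$, in units of $a_0C_A(\mu^2/M^2)^\epsilon$.
The remaining integral, with $0<{\rm Re}\,j<1$, is finite.
In the same units, its contribution to ${\cal R}$ at $\epsilon=0$ is
\begin{equation}
\int\frac{dj}{2\pi i}\,\frac{\pi^3Z^j}{\sin^3\pi j}
=\frac{Z(\ln^2Z+\pi^2)}{2(1+Z)}
=-\frac{y}{2\bar y}\left(\ln^2y\mp2i\pi\ln y\right),
\end{equation}
with the upper sign for the decay.
Therefore,
\begin{equation}
h_{RV}=-\frac2\epsilon\ln\bar y-\ln^2\bar y-\frac{y}{\bar y}\ln^2y.
\label{eq:RV}
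\end{equation}
Crossing conjugates the integral in Eq.~(\ref{eq:MB}), but not the factor
$e^{i\pi\epsilon}$.
The product of their imaginary parts gives Eq.~(\ref{eq:cross}).

\paragraph{Double-real contribution.}
We set $k=q_1+q_2$, $M=1$, $q_1^+=ak^+$, $q_1^-=bk^-$, and $\delta=b-a$.
With $\varphi$ the relative azimuth,
\begin{equation}
k^2=\bar ab+a\bar b-2\sqrt{a\bar ab\bar b}\,\cos\varphi.
\end{equation}
For $p_i=n,v$, we define
\begin{equation}
z_i=\frac{p_i\cdot q_1}{p_i\cdot k},\qquad
G_{ij}=\frac{p_i\cdot p_j}{p_i\cdot k\,p_j\cdot k},\qquad
\Sigma_{ij}=z_i\bar z_j+\bar z_iz_j,\qquad
\Pi_{ij}=z_i\bar z_iz_j\bar z_j.
\end{equation}
Explicitly, $z_n=a$, $z_v=c\equiv ya+\bar yb$, $G_{nn}=0$, $G_{nv}=2\bar y$, and
$G_{vv}=4y\bar y$.

The squared current for a quark pair \cite{CG2} is
$8g_s^4C_FT_Fn_f\bar y^2(1/k^2-\delta^2/k^4)$.
It is exactly proportional to $\bar y^2$ and so does not contribute to $h$.
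The correlated two-gluon term is $g_s^4C_FC_A{\cal T}$, with
${\cal T}=2{\cal S}_{nv}-{\cal S}_{nn}-{\cal S}_{vv}$ and \cite{CG2,Czakon}
\begin{align}
{\cal S}_{ij}={}&\frac{4(1-\epsilon)\Sigma_{ij}}{k^4}
-\frac{G_{ij}^2(2-\Sigma_{ij})}{2\Pi_{ij}}
+\frac{G_{ij}}{k^2}\left[\frac{\Sigma_{ij}(2-\Sigma_{ij})}{\Pi_{ij}}-4\right]
\nonumber\\
&+\left\{G_{ii}\left[\frac{G_{ij}}{2\Pi_{ij}}
-\frac{1}{k^2}\left(\frac{z_j^2}{z_i\bar z_j}
+\frac{\bar z_j^2}{\bar z_iz_j}\right)\right]+(i\leftrightarrow j)\right\}.
\end{align}
We have omitted terms depending on a single index, which cancel in ${\cal T}$.
Using $\Sigma_{nv}=a\bar a+c\bar c+\bar y^2\delta^2$ and
$\Sigma_{nv}^2=4\Pi_{nv}+\bar y^2\delta^2$, and taking partial fractions, we get
\begin{align}
\frac{\cal T}{4\bar y^2}={}&2(1-\epsilon)\frac{\delta^2}{k^4}
+\frac{\delta}{k^2}T_1+T_0,\nonumber\\
T_1={}&\frac2\delta\left(\frac{1}{a\bar a}+\frac{1}{c\bar c}-4\right)
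+(1-2y)\left(\frac{1}{a\bar c}-\frac{1}{\bar ac}\right)
+2y\left(\frac{1}{\bar c}-\frac1c\right),\nonumber\\
T_0={}&-(1-2y)\left(\frac{1}{a\bar c}+\frac{1}{\bar ac}\right)
-2\bar y\left(\frac{1}{ac}+\frac{1}{\bar a\bar c}\right)-\frac{4y^2}{c\bar c}.
\end{align}
At $y=0$, this is the integrand for two lightlike lines.
The $1/k^4$ term is independent of $y$ and drops out of $h$.

We account for identical gluons by requiring $a<b$.
With $t=a\bar b/(\bar ab)<1$, the azimuthal average is
\begin{equation}
\Phi\equiv\left\langle\frac{\delta}{k^2}\right\rangle
=\bar t\;{}_2F_1(1,1+\epsilon;1-\epsilon;t)
=1-2\epsilon\ln\bar t+{\cal O}(\epsilon^2).
\end{equation}
Subtracting the value at $y=0$ removes the collinear singularity at $\delta=0$
and leaves
\begin{equation}
h_{RR}=\int_{0<a<b<1}\frac{da\,db}{(a\bar ab\bar b)^\epsilon}
\left[\frac{2y(1+\Phi)}{bc}+\frac{2y(1-\Phi)}{\bar b\bar c}+T_{\rm reg}\right].
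\label{eq:RRint}
\end{equation}
In $T_{\rm reg}$, the poles at $a=0$ are multiplied by $\Phi-1={\cal O}(t)$.
This term is thus integrable, and we may set $\epsilon=0$ in it,
\begin{equation}
T_{\rm reg}=\frac{2}{\bar ab}-\frac{2(1-2y)}{\bar ac}+\frac{2y(1-2y)}{\bar c}
-\frac{2y(1+2y)}{c}.
\end{equation}
The integrals of $1/(\bar ab)$, $1/(\bar ac)$, $1/\bar c$, and $1/c$ over the
triangle are $\zeta_2$, $[\zeta_2-\Li_2(y)]/\bar y$, $-(\ln y)/\bar y$, and
$-(\ln\bar y)/y$, respectively.

The first two terms of Eq.~(\ref{eq:RRint}) have soft poles at $a=b=0$ and
$a=b=1$.
We substitute $a=\xi b$ in the first and $\bar b=\xi\bar a$ in the second.
Each radial integral gives $-1/(2\epsilon)$, with $t\to\xi$ at the pole, and the
remainders are of ${\cal O}(\epsilon)$.
The two terms then yield
\begin{align}
\int_0^1\frac{2y\,d\xi}{\bar y+y\xi}\left[-\frac1\epsilon+\ln(\xi\bar\xi)\right]
&=\frac2\epsilon\ln\bar y-4\Li_2(y)-\ln^2\bar y,\nonumber\\
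-\int_0^1\frac{2y\,d\xi\,\ln\bar\xi}{\xi(y+\bar y\xi)}
&=2\Li_2(y)+2\ln y\ln\bar y.
\end{align}
Altogether,
\begin{align}
h_{RR}={}&\frac2\epsilon\ln\bar y-\ln^2\bar y+2\ln y\ln\bar y+2(1+2y)\ln\bar y
\nonumber\\
&+\frac{2y}{\bar y}\left[\zeta_2-\Li_2(y)-(1-2y)\ln y\right].
\end{align}
The pole cancels against Eq.~(\ref{eq:RV}), and the sum is Eq.~(\ref{eq:h}).

\paragraph{Integrals over the profile.}
We write
\begin{equation}
\chi=\frac{2\bar y}{y}\ln\bar y\ln\frac{y}{\bar y}
+\left[2\zeta_2-2\Li_2(y)-\ln^2y\right]+2(1-2y)\ln\frac{\bar y}{y}
+\frac{2\ln\bar y}{y}.
\end{equation}
These four terms contribute $2\zeta_2-2\zeta_3$, $0$, $2$, and $-2\zeta_2$ to
$\chi_0$, and $-3\zeta_4$, $2\zeta_2$, $-3$, and $2\zeta_3$ to $\chi_1$.
This proves Eq.~(\ref{eq:chi}).
Expanding $\Lambda$ in Eq.~(\ref{eq:Idef}), we have
$I_A=\sum_{n\ge1}(\bar w^n/n)\int_0^1dy\,y^n\chi$, where, with
$\sigma_n=\sum_{j=1}^n1/j$,
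\begin{equation}
\int_0^1dy\,y^n\chi=-\frac2n\left(\sigma_n\sigma_{n-1}+\sigma_n+\zeta_2\right)
+\frac{2}{n+1}\left(\sigma_n^2-\sigma_n+\frac{2\sigma_n}{n+1}+\zeta_2\right)
+\frac{4\sigma_{n+1}}{n+2}.
\end{equation}
After partial fractioning in $n$, the series is summed by means of
\begin{align}
\sum_n\frac{\bar w^n\sigma_{n-1}}{n}&=\frac{l^2}{2},&
\sum_n\frac{\bar w^n\sigma_{n-1}^2}{n}&=\frac{l^3}{3}+l\Li_2-2S_{1,2},
\nonumber\\
\sum_n\frac{\bar w^n\sigma_{n-1}}{n^{p+1}}&=S_{p,2},&
\sum_n\frac{\bar w^n\sigma_{n-1}^2}{n^2}&=2S_{1,3}-2S_{2,2}+\frac12\Li_2^2.
\end{align}
The same expansion gives $I_1$ and, together with
\begin{equation}
\int_0^1dy\,y^{n-1}\ln(y\bar y)=-\frac{1}{n^2}-\frac{\sigma_n}{n},\qquad
\int_0^1dy\,\frac{\bar y}{y}\Lambda^2=2S_{1,2}-2+rl(l+2),
\end{equation}
also $I_\beta$.
The results are those in Eq.~(\ref{eq:I}).

\end{document}
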